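\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\DeclareMathOperator{\sgn}{sgn}

\title{Oversampling and perturbation of nodes in vector-valued
Marcinkiewicz--Zygmund inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $t_1,\dots,t_n$ be the zeros of the Hermite polynomial $H_n$ and $\mu_j$
the normalized Gaussian weights. For every Banach space $X$, $1\le p\le\infty$
and $1\le k\le n$ we find the exact order of the best constant in
\[
\Big(\int_\R\|q(t)e^{-t^2/2}\|^p\,dt\Big)^{1/p}\le
C\Big(\sum_{j=1}^n\mu_j\|q(t_j)e^{-t_j^2/2}\|^p\Big)^{1/p},
\]
where $q$ is an $X$-valued polynomial of degree $\le n-k$. It is the norm of the
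Hilbert matrix of order $n/k$ on $\ell_p(X)$, plus $\log(2+n^{1/3}/k)$ if $p=4$
and plus $(n^{1/3}/k)^{1/2-2/p}$ if $p>4$. For $k=1$, the constant stays bounded
under all displacements of the nodes by at most a fraction $\tau$ of a gap if
and only if $X$ is a UMD-space and $\frac14+\tau<\frac1p<1-2\tau$. One explicit
displacement gives the whole range $1<p<\infty$. The results are proved for a
general class of even exponential weights.
\end{abstract}

\section{Introduction and results}

By the theorem of Marcinkiewicz and Zygmund [Z, chap.~X], the $L_p$-norm of a
trigonometric polynomial, $1<p<\infty$, is equivalent to a discrete norm taken
over just as many equidistant points as are needed to determine it. K\"onig [K]
studied the corresponding inequality at the zeros of $H_n$,
\begin{equation}\label{koenig}
\Big(\int_\R\|q(t)e^{-t^2/2}\|^p\,dt\Big)^{1/p}\le
C\Big(\sum_{j=1}^n\mu_j\|q(t_j)e^{-t_j^2/2}\|^p\Big)^{1/p},
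\end{equation}
for polynomials $q$ with coefficients in a Banach space $X$. His main theorem
says that \eqref{koenig} holds for $\deg q\le n-1$, with $C$ independent of $n$,
exactly when $X$ is a UMD-space and $1<p<4$. He also noted that both
restrictions disappear for $\deg q\le(1-\epsilon)n$, and he conjectured that the
opposite inequality holds for $\deg q\le n-1$ and all $p$ and $X$.

For scalar polynomials the opposite inequality was obtained by Lubinsky and
Matjila [LM]. K\"onig's method for \eqref{koenig} has been carried over to other
exponential weights and nodes, see Damelin--Lubinsky [DL], Lubinsky [L1] and
Kubayi--Lubinsky [KL]. The results known to us for $p\ge4$ change the problem:
they insert damping factors [DJK], [L2], add two nodes [Sz], [LMa], or also pass
to a subspace of polynomials vanishing at the outer nodes [MN].

We leave \eqref{koenig} unchanged and determine the order of its best constant
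for all degrees, all $p$ and all $X$. We then find exactly how far the nodes may
be moved. K\"onig's characterization is the case $k=1$, $\beta=0$ of
Theorem~1 and the case $\tau=0$ of Theorem~2.

We work with even weights $W=e^{-Q}$ from the class $\mathcal F(C^2+)$ of Levin
and Lubinsky [LL]. Thus $I=(-e_0,e_0)$ with $0<e_0\le\infty$, $Q\in C^1(I)$ is
even, $Q(0)=0$, and $Q(t)\to\infty$ as $t\to e_0$. On $(0,e_0)$, the function
$Q''$ is continuous and positive, and with $T(t):=tQ'(t)/Q(t)$ we have
\[
\inf T>1,\qquad T(s)\le cT(t)\ \ (s<t),\qquad Q''\le c\,Q'^2/Q .
\]
Near $e_0$ we also require $Q'^2/Q\le c\,Q''$. Examples are $Q=|t|^\lambda$ with
$\lambda>1$ and $Q=e^{t^2}-1$ on $\R$, and $Q=(1-t^2)^{-\lambda}-1$ with
$\lambda>0$ on $(-1,1)$. Define $a_n$, $T_n$ and $\kappa_n$ by
\[
n=\frac2\pi\int_0^1\frac{a_nu\,Q'(a_nu)}{\sqrt{1-u^2}}\,du,\qquad
T_n=T(a_n),\qquad \kappa_n=(nT_n)^{1/3}.
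\]
In the Hermite case $Q=t^2/2$ one has $a_n=\sqrt{2n}$ and $\kappa_n=(2n)^{1/3}$.

Let $p_n$ be the orthonormal polynomial for $W^2dt$, with zeros $t_1>\dots>t_n$
and Gaussian quadrature weights $\lambda_j$, and put
$\mu_j=\lambda_jW(t_j)^{-2}$. We always assume $n\ge n_0(W,p)$; then $t_1<a_n$.
Put $t_0=a_n$, $t_{n+1}=-a_n$, and let $t(u)$, $0\le u\le n+1$, be the piecewise
linear function with $t(j)=t_j$. For $0\le\tau<1/2$, a
\emph{$\tau$-perturbation} of the zeros is a system $S=(s_j)_1^n$ with
\[
s_j=t(j+\tau_j),\qquad |\tau_j|\le\tau .
\]
So each zero moves into an adjacent gap by at most $\tau$ times the length of
that gap. The system with $\tau_j=\beta t_j/a_n$ is denoted by $S_n^\beta$. The
zeros move inwards for $\beta>0$ and outwards for $\beta<0$, and $S_n^0$ consists
of the zeros themselves.

Let $X\ne\{0\}$ be a Banach space and $\Pi_m(X)$ the space of $X$-valued
polynomials of degree $\le m$. For $1\le k\le n$, let $C_p(S,k;X)$ be the least
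constant $C$ such that
\[
\|qW\|_{L_p(I;X)}\le C\Big(\sum_{j=1}^n\mu_j\|q(s_j)W(s_j)\|^p\Big)^{1/p},
\qquad q\in\Pi_{n-k}(X),
\]
with a maximum on the right if $p=\infty$. Two quantities govern this constant.
For real $N\ge1$, let $h_p(N;X)$ be the norm of the Hilbert matrix
$(1/(i-j+\frac12))_{1\le i,j\le N}$ on $\ell_p(X)$. It is of order $\log(1+N)$
for $p=1,\infty$, and it is bounded in $N$ if and only if $1<p<\infty$ and $X$
is a UMD-space, cf.~[K, section~3]. For $r>0$, let
\[
E_\alpha(r)=1\ \ (\alpha<0),\qquad E_0(r)=\log(2+r),\qquad
E_\alpha(r)=(1+r)^\alpha\ \ (\alpha>0).
\]
The constants implied by $\ls$, $\sim$ and $O(\cdot)$ may depend on $W$, $p$,
$\tau$, $\beta$. They never depend on $n$, $k$, $S$ or, in sections 1--3, on $X$.

\begin{theorem}
Let $X$ be a Banach space and $1\le p\le\infty$.
\begin{enumerate}
\item[(a)] Let $-\frac14\le\beta<\frac12$ and
$\alpha=\frac12+2\beta-\frac2p$. Then for $1\le k\le n$
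\[
C_p(S_n^\beta,k;X)\sim h_p(n/k;X)+E_\alpha(\kappa_n/k).
\]
\item[(b)] For $0\le\tau<\frac12$, every $\tau$-perturbation and every
$q\in\Pi_{n-1}(X)$,
\[
\Big(\sum_{j=1}^n\mu_j\|q(s_j)W(s_j)\|^p\Big)^{1/p}\ls\|qW\|_{L_p(I;X)}.
\]
\end{enumerate}
\end{theorem}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item[(i)] By (a), inequality \eqref{koenig} holds uniformly for
$\deg q\le n-k_n$ precisely in the following cases:
\begin{center}
\begin{tabular}{ll}
$X$ a UMD-space, $1<p<4$: & all $k_n\ge1$;\\
$X$ a UMD-space, $4\le p<\infty$: & $\inf k_n/n^{1/3}>0$;\\
$X$ not a UMD-space, or $p\in\{1,\infty\}$: & $\inf k_n/n>0$.
\end{tabular}
\end{center}
As far as we know, the threshold $n^{1/3}$ and the two-sided estimate in $k$ are
new even for scalar polynomials.
\item[(ii)] For $\beta=-1/4$ the second term in (a) is dominated by the first,
since $\kappa_n\ls n$. Hence for a UMD-space the single system $S_n^{-1/4}$ gives
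both inequalities on all of $\Pi_{n-1}(X)$ for every $1<p<\infty$. In particular
$\Pi_{n-1}(X)$ with the weighted $L_p$-norm is uniformly isomorphic to
$\ell_p^n(X)$ in this whole range; [K] has this for $4/3<p<4$.
\item[(iii)] Part (b) confirms K\"onig's conjecture for all $X$. Its scalar case
at the zeros is known [LM], [KL], and our proof is a variant of the usual
argument with Christoffel functions, cf.~[LMN].
\end{enumerate}

For arbitrary displacements we have a sharp theorem of Kadets type.

\begin{theorem}
Let $X$ be a Banach space, $1\le p\le\infty$ and $0\le\tau<\frac12$. Then (1) and
(2) are equivalent.
\begin{enumerate}
\item[(1)] $C_p(S,1;X)$ is bounded over all $n$ and all $\tau$-perturbations $S$.
\item[(2)] $X$ is a UMD-space and $\frac14+\tau<\frac1p<1-2\tau$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark.} For $p=2$ the condition is $\tau<1/4$. The closest
earlier results are those of Lyubarskii--Seip [LS] for the integers and of
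Marzo--Seip [MS] for the roots of unity. They are scalar, and the condition there
is $2\tau<1/p<1-2\tau$. For $p>2$ our condition is stricter, owing to the extreme
zeros. As in [MS], sufficiency rests on the Helson--Szeg\H o theorem, an idea due
to Khrushchev.

\medskip
The argument of [K, section~4] turns these inequalities into convergence of
interpolation. For scalar functions and the zeros with two added nodes, compare
[LMa].

\begin{theorem}
Let $X$ be a UMD-space and $1<p<\infty$. Let $S_n=S_n^{-1/4}$, or let $S_n$ be
any $\tau$-perturbations with $\frac14+\tau<\frac1p<1-2\tau$. Suppose that
$g:I\to X$ is continuous and that, for some $a>1/p$, $\|g(t)\|W(t)(1+|t|)^a\to0$
at both ends of $I$. Then the polynomials $L_ng\in\Pi_{n-1}(X)$ interpolating
$g$ on $S_n$ satisfy $\|(g-L_ng)W\|_{L_p(I;X)}\to0$.
\end{theorem}

\section{Zeros, nodal functions and quadrature sums}

We regard $X$ as a real space and rescale by $t=a_nx$. Put $x_j=t_j/a_n$,
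$\xi_j=s_j/a_n$, $x(u)=t(u)/a_n$ and $w(x)=W(a_nx)$, with $W=0$ outside $I$. Let
$\PP_m(X)=w\,\Pi_m(X)$ and $\omega(x)=a_n^{1/2}p_n(a_nx)w(x)$. Further let
\[
\eps=\frac1{\kappa_n},\qquad \sigma(x)=\sqrt{(1-x^2)_++\eps^2},\qquad
\delta(x)=\frac{\sigma(x)}n+\frac{\eps^3}{\sigma(x)},
\]
and $\sigma_j=\sigma(x_j)$, $\delta_j=\delta(x_j)$. The function $\varphi_n$ of
[LL] satisfies $\varphi_n(a_nx)\sim a_n\delta(x)$, and $\eta_n$ there is our
$\eps^2$.

We quote the following scalar facts from [LL, chap.~3 and Theorems 1.9, 1.13,
1.19]. For fixed $A$ and $n\le m\le An$,
\begin{equation}\label{mrs}
\begin{gathered}
1\le T_n\ls n^2,\qquad a_n\ls n,\qquad a_nQ'(a_n)\sim nT_n^{1/2},\\
T_m\sim T_n,\qquad 0\le a_m/a_n-1\ls (m-n)/(nT_n).
\end{gathered}
\end{equation}
The zeros, the weights and the orthonormal polynomial satisfy
\begin{gather}
x_j-x_{j+1}\sim\delta_j\quad(0\le j\le n),\qquad
\mu_j\sim a_n\delta_j\quad(1\le j\le n),\label{gaps}\\
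|\omega(x)|\sim\sigma(x)^{-1/2}\delta(x)^{-1}\min_{1\le j\le n}|x-x_j|
\qquad(x_n\le x\le x_1).\label{pn}
\end{gather}
The Christoffel function estimate and the restricted range inequality say that,
for fixed $L>0$, $f\in\PP_{n-1}(\R)$ and all real $x$,
\begin{equation}\label{chr}
\delta(x)^{1/p}|f(x)|\ls\|f\|_p\ls\|f\|_{L_p(-1+L\eps^2,\,1-L\eps^2)} .
\end{equation}

In view of \eqref{gaps}, our task is to compare $\|f\|_p$ with
\[
[f]_p:=\Big(\sum_{j=1}^n\delta_j\|f(\xi_j)\|^p\Big)^{1/p},\qquad
f\in\PP_{n-k}(X).
\]
By \eqref{mrs}, $1/n\ls\eps\le n^{-1/3}$. Hence
\begin{equation}\label{delta}
\sigma/n\le\delta\ls\eps\sigma,\qquad \delta\sim1/n\ \text{ where }\sigma\sim1,
\qquad \delta\sim\eps^2\ \text{ where }\sigma\sim\eps .
\end{equation}
By \eqref{gaps} and symmetry, the length of a gap $[x_{j+1},x_j]$ is
$\ls\sigma^2$ at either endpoint. As $\sigma^2$ is $2$-Lipschitz, $\sigma$ and
$\delta$ vary only by bounded factors on each gap, and adjacent gaps have
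comparable lengths.

We divide $[-1,1]$ into the \emph{cells} $J_i=x([i-\frac12,i+\frac12])$,
$1\le i\le n$, where $J_1$ and $J_n$ are extended to $1$ and $-1$. The cell $J_i$
contains $x_i$, $\xi_i$ and $M_i:=x([i+\frac14,i+\frac12])$, and
$|J_i|\sim|M_i|\sim\delta_i$. For $i\ne j$ put
\[
d_{ij}=|x_i-x_j|\gs\delta_i+\delta_j,\qquad
e_{ij}=(\delta_i+\delta_j)/d_{ij}^2 .
\]
If $i\neq j$, $|u-i|\le1$, $|u'-j|\le1$ and $|u-u'|\gs1$, then the comparability
of adjacent gaps gives
\begin{equation}\label{kernel}
|x(u)-x(u')|\sim d_{ij},\qquad
\frac1{x(u)-x(u')}=\frac1{x_i-x_j}+O(e_{ij}).
\end{equation}

\begin{lemma}\label{basic}
For $1\le i\le n$ we have $\sum_{j\ne i}\delta_je_{ij}\ls1$, and
$|\omega(x)|\sim\sigma_i^{-1/2}|x-x_i|/\delta_i$ on $J_i$.
\end{lemma}

\begin{proof}
Comparison with an integral gives $\sum_{j\ne i}\delta_i\delta_j/d_{ij}^2\ls1$.
This also covers the terms $\delta_j^2/d_{ij}^2$ with
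$\frac12\le\sigma_j/\sigma_i\le2$. For the other $j$ we have
$d_{ij}\gs\sigma_j^2\ge\eps^2$, hence $\delta_j\ls\eps d_{ij}^{1/2}$. Their sum
is $\ls\eps\int_{c\eps^2}^\infty u^{-3/2}du\ls1$.

The second claim is \eqref{pn}, except on $[x_1,1]$ and its mirror image. On
$J_1$, the function $g(x)=\log|\omega(x)/(x-x_1)|$ satisfies
\[
-g''(x)=\sum_{j\ge2}(x-x_j)^{-2}+a_n^2Q''(a_nx).
\]
Since $1/\delta_j\le\sigma_j/\eps^3\ls d_{1j}^{1/2}/\eps^3$, the sum is
$\ls\eps^{-3}\sum_{j\ge2}\delta_jd_{1j}^{-3/2}\ls\eps^{-4}$. The last term is
$\ls a_nQ'(a_n)T_n\sim nT_n^{3/2}\ls\eps^{-4}$. By \eqref{pn}, $g=g(x_1)+O(1)$ on
$[\frac12(x_1+x_2),x_1]$, so $g'=O(\eps^{-2})$ at some point. As
$|J_1|\sim\eps^2$, we get $g'=O(\eps^{-2})$ and $g=g(x_1)+O(1)$ on all of $J_1$.
\end{proof}

The nodal function of a $\tau$-perturbation is
$\Omega(x)=\omega(x)\prod_{j=1}^n(x-\xi_j)/(x-x_j)$. To describe its size, put
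\[
U_i=\sum_{j\ne i}\frac{x_j-\xi_j}{x_i-x_j},\qquad v_i=\sigma_i^{-1/2}e^{U_i},
\qquad \chi=\sum_{j=1}^n\tau_j\mathbf 1_{\Gamma_j},
\]
where $\Gamma_j=(x_{j+1},x_j)$ if $\tau_j\ge0$ and $\Gamma_j=(x_j,x_{j-1})$ if
$\tau_j<0$. Then $\tau_j|\Gamma_j|=x_j-\xi_j$. Two terms of $\chi$ on the same
gap have opposite signs, so $|\chi|\le\tau$. We write
$Hg(x)=\mathrm{p.v.}\int g(y)(x-y)^{-1}dy$.

\begin{lemma}\label{nodal}
\begin{enumerate}
\item[(a)] $|\Omega(x)|\sim v_i|x-\xi_i|/\delta_i$ on $J_i$. In particular
$|\Omega'(\xi_i)|\sim v_i/\delta_i$.
\item[(b)] $H\chi=U_i+O(1)$ on $M_i$.
\item[(c)] If $\tau_j=\beta x_j$, then $v_i\sim\sigma_i^{-1/2-2\beta}$. If
$\tau_j=\tau\sgn x_j$, then $v_i\sim(|x_i|+1/n)^{2\tau}$ for $|x_i|\le4/5$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $x\in J_i$ and $j\ne i$, \eqref{kernel} applies because $\tau<1/2$, and
gives
\[
\log\frac{x-\xi_j}{x-x_j}=\int_{\xi_j}^{x_j}\frac{dy}{x-y}
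=\frac{x_j-\xi_j}{x_i-x_j}+O(\delta_je_{ij}).
\]
Sum over $j\neq i$ and use both parts of Lemma~\ref{basic}.

(b) Let $x\in M_i$. If $|j-i|\le2$, both endpoints of $\Gamma_j$ are at distance
$\sim\delta_i$ from $x$, so these $j$ contribute $O(1)$ to $H\chi(x)$, as they do
to $U_i$. For the other $j$ the two contributions differ by $O(\delta_je_{ij})$.

(c) Let $g(y)=\beta y$ or $g(y)=\tau\sgn y$. All zeros on one side of $0$ move in
the same direction. So $\chi=g+O(\delta_j)$ on $(x_{j+1},x_j)$, except possibly
for the two outermost gaps and those whose closure contains $0$. Let $x\in M_i$,
and fix $c>0$ so small that $(x-c\delta_i,x+c\delta_i)$ lies in one gap. Any
single gap contributes $O(1)$ to $\int_{|y-x|>c\delta_i}|x-y|^{-1}dy$, and
$\sum_{j\ne i}\delta_j^2/d_{ij}\ls1$ by Lemma~\ref{basic}. Thus by (b)
\[
U_i=\int_{|y|\le1,\ |y-x|>c\delta_i}\frac{g(y)}{x-y}\,dy+O(1).
\]
In the first case this is
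$\beta x\log\frac{1+x}{1-x}+O(1)=-2\beta\log\sigma_i+O(1)$. In the second it is
$2\tau\log(|x_i|+1/n)+O(1)$ for $|x_i|\le4/5$.
\end{proof}

The first inequality of the next lemma is part (b) of Theorem~1.

\begin{lemma}\label{range}
For $f\in\PP_{n-1}(X)$ we have $[f]_p\ls\|f\|_p\ls\|f\|_{L_p([x_n,x_1];X)}$.
\end{lemma}

\begin{proof}
For the first inequality we may assume $p<\infty$. Let
$l_j(x)=\omega(x)/(\omega'(x_j)(x-x_j))$. By Lemma~\ref{basic}, on $J_i$ we have
$|l_i|\sim1$ and, for $j\ne i$,
\[
l_j^4\ls\frac{\delta_j^2}{d_{ij}^2}
\Big(\frac{\sigma_j\delta_j}{\sigma_id_{ij}}\Big)^2\ls\frac{\delta_j^2}{d_{ij}^2}.
\]
The last step is clear if $\sigma_j\le2\sigma_i$. Otherwise use
$d_{ij}\gs\sigma_j^2$, $\delta_j\ls\eps\sigma_j$ and $\eps\le\sigma_i$. Hence
$\sum_j|l_j|^{4p}\ls1$ on $[-1,1]$. The weight $W^5$ belongs to our class.
Passing from $(W,n)$ to $(W^5,5n)$ preserves $a_n$ and $T_n$, and changes $\delta$
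by a bounded factor. So \eqref{chr} applies to $\langle f,x^*\rangle l_j^4$,
where $x^*\in X^*$ is a norming functional for $f(\xi_j)$, and gives
\[
\delta_j\|f(\xi_j)\|^p\ls\int_{-1}^1\|f\|^p|l_j|^{4p}\,dx .
\]
Now sum over $j$.

For the second inequality let $K=\lceil1/\eps\rceil\ge2$ and $m=n+K$. By
\eqref{mrs}, $\kappa_m\sim\kappa_n$ and $a_m=a_n(1+O(\eps^2))$. Thus
$a_m(1-L\kappa_m^{-2})\le t_1$ for a large fixed $L$, and the function $\delta$
belonging to $m$ is $\sim\eps^2$ at $t/a_m$ whenever $|t|\ge t_1$. Let $G$ be the
Chebyshev polynomial of degree $K$. Apply \eqref{chr}, with $m$ in place of $n$,
to $\langle f,x^*\rangle$ and $\langle f,x^*\rangle G$, and take the supremum
over $\|x^*\|\le1$. This gives
\[
\|f(x)\|\max(1,|G(x)|)\ls\eps^{-2/p}\|f\|_{L_p([x_n,x_1];X)},\qquad|x|\ge x_1 .
\]
By Taylor's formula at $1$, $|G(x)|\gs1+K^4(|x|-1)^2$ for $|x|\ge1$. So the
$L_p$-norm of $1/\max(1,|G|)$ over $|x|\ge x_1$ is $\ls\eps^{2/p}$.
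\end{proof}

\section{The order of the best constant}

We write $h(N)=h_p(N;X)$; this is a nondecreasing function with $h\ge2$. We shall
often use Schur's test: a scalar matrix whose absolute row and column sums are
$\le M$ has norm $\le M$ on $\ell_p(X)$. The same holds for a block matrix, with
the norms of the blocks as entries. The comparison of interpolation matrices
with the Hilbert matrix is taken from [K].

\begin{lemma}\label{cauchy}
Let $A,N\ge1$. The following hold with constants depending only on $A$.
\begin{enumerate}
\item[(a)] $h(AN)\ls h(N)$.
\item[(b)] Let $(u_i)$ and $(u_j')$ be two $1/A$-separated families in an
interval of length $AN$. Let $|K_{ij}|\le A$, and $K_{ij}=1/(u_i-u_j')$ whenever
$|u_i-u_j'|\ge A$. Then $(K_{ij})$ has norm $\ls h(N)$ on $\ell_p(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume $N\ge4$. Cut the index set into $O(A)$ intervals of
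$\lfloor N/2\rfloor$ integers, the last one possibly shorter. A block belonging
to equal or adjacent intervals has norm $\le h(N)$. All other blocks have entries
$O(1/N)$, and so have norm $O(1)$.

(b) The maps $i\mapsto m_i=\lfloor Au_i\rfloor$ and
$j\mapsto m_j'=\lfloor Au_j'\rfloor$ are injective, and
\[
K_{ij}=A/(m_i-m_j'+\tfrac12)+O\big((1+|m_i-m_j'|)^{-2}\big).
\]
Apply (a) to the first term and Schur's test to the second.
\end{proof}

The spare degrees are used to localize the interpolation formula, a device which
goes back to S.~Bernstein. Let $F(u)=\big(\sin(ku/2)/(k\sin(u/2))\big)^2$. For
$x=\cos\theta$, $y=\cos\phi$ with $\theta,\phi\in[0,\pi]$ put
\[
R(x,y)=\frac{F(\theta-\phi)+F(\theta+\phi)}{1+F(2\theta)} .
\]
This is a polynomial of degree $\le k-1$ in $y$, and $R(x,x)=1$. We have
$|F'|\le k$, and the distance of $\theta+\phi$ from $2\pi\mathbb Z$ is at least
$|\theta-\phi|$. Hence
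\begin{equation}\label{R}
0\le R(x,y)\ls(1+k|\theta-\phi|)^{-2},\qquad |R(x,y)-1|\le2k|\theta-\phi| .
\end{equation}

For the lower estimates we need polynomials of degree $\le n-k$ with prescribed
behaviour near $0$ or near $1$. The next lemma will allow us to lower the degree
at a bounded cost. Put $b=10^{-6}$.

\begin{lemma}\label{sweep}
There is $c>0$ such that in each of the following cases one can find real numbers
$z_j(\xi)$ with $P(\xi)=\sum_jz_j(\xi)P(\xi_j)$ for all $P\in\Pi_k(\R)$ and with
the stated properties.
\begin{enumerate}
\item[(a)] If $k\le cn$ and $|\xi|\le b/k$, then $z_j(\xi)=0$ unless
$2b/k\le|\xi_j|\le3/4$, and $|z_j(\xi)|\ls1/(nk\xi_j^2)$.
\item[(b)] If $k\le c/\eps$ and $0\le1-\xi\le b/k^2$, then $z_j(\xi)=0$ unless
$1-|\xi_j|\ge2b/k^2$, and $|z_j(\xi)|\ls\delta_j/(k^2(1-\xi_j)^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem it suffices to show $|P(\xi)|\ls\sum Z_j|P(\xi_j)|$,
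where the sum runs over the admitted $j$ and $Z_j$ is the asserted bound.

Let $g\not\equiv0$ be a polynomial of degree $\le50k$, and let its maximum
modulus $\|g\|$ on $[-1,1]$ be attained at $\cos\theta_0$,
$\theta_0\in[0,\pi]$. Put $\ell=1/(200k)$. By Bernstein's inequality,
$|g(\cos\theta)|\ge\|g\|/2$ for $|\theta-\theta_0|\le2\ell$. This range contains
an interval $\Theta\subset[0,\pi]$ of length $\ell$ at distance $\ge\ell$ from
$0$, $\pi/2$ and $\pi$. On $\Delta=\cos\Theta$ we have $|x|\ge2b/k$ and
$1-|x|\ge2b/k^2$. Moreover $\sqrt{1-x^2}\sim r$ on $\Delta$ for some $r\gs1/k$,
and $|\Delta|\sim r/k$. If every cell meeting $\Delta$ has length
$\le|\Delta|/4$, then $\sum_{\xi_j\in\Delta}\delta_j\gs r/k$, and so
\begin{equation}\label{nik}
\|g\|\ls\frac kr\sum_{\xi_j\in\Delta}\delta_j|g(\xi_j)| .
\end{equation}

(b) Here $r\gs\eps$, and by \eqref{delta} the cells meeting $\Delta$ have length
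$\ls\eps r\le cr/k$. So \eqref{nik} holds if $c$ is small. Take
$g=P\cdot R(\xi,\cdot)^2$. Then $|P(\xi)|\le\|g\|$ and $k/r\ls k^2$. Since
$\arccos\xi\le1/k$, \eqref{R} gives $R(\xi,\xi_j)^2\ls k^{-4}(1-\xi_j)^{-2}$. The
claim follows.

(a) Take $P_1=P\cdot R(\xi,\cdot)$ and $g=P_1\cdot(1-x^2)^{20k}$. By Chebyshev's
inequality for the growth of polynomials,
$\max_{[-1,1]}|P_1|\le8^{2k}\max_{[-1/4,1/4]}|P_1|$. Now $1-x^2\ge15/16$ for
$|x|\le1/4$, $1-x^2\le3/4$ for $|x|\ge1/2$, and $8(4/5)^{10}<1$. Therefore
$|\cos\theta_0|\le1/2$. So $\Delta\subset[-3/4,3/4]$, $r\sim1$, the cells meeting
$\Delta$ have length $\sim1/n$, and \eqref{nik} holds if $c$ is small. Finally
$|P(\xi)|\le2|g(\xi)|$, and $R(\xi,\xi_j)\ls(k\xi_j)^{-2}$ for $\xi_j\in\Delta$.
\end{proof}

\noindent\textbf{Proof of Theorem 1(a).}
Write $C=C_p(S_n^\beta,k;X)$, $\gamma=\frac12+2\beta\in[0,\frac32)$ and
$1/p+1/p'=1$. Then $\alpha=\gamma-2/p$, and $v_i\sim\sigma_i^{-\gamma}$ by
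Lemma~\ref{nodal}.

\medskip\noindent\emph{The upper estimate.}
Let $f=qw\in\PP_{n-k}(X)$. For fixed $x\in[-1,1]$, the polynomial
$q\cdot R(x,\cdot)$ has degree $\le n-1$. Lagrange's formula for it, evaluated at
$x$, reads
\[
f(x)=\sum_{j=1}^n\frac{\Omega(x)R(x,\xi_j)}{\Omega'(\xi_j)(x-\xi_j)}\,f(\xi_j).
\]
Let $\zeta_i$ maximize $\|f\|$ on $J_i\cap[x_n,x_1]$. By Lemma~\ref{range},
$\|f\|_p$ is dominated by the $\ell_p(X)$-norm of $(\delta_i^{1/p}f(\zeta_i))$.
The formula expresses this vector as a matrix applied to
$(\delta_j^{1/p}f(\xi_j))$. By Lemma~\ref{nodal}(a), the diagonal of the matrix
is bounded. Up to bounded diagonal factors on the left and right, the rest is
\[
B_{ij}=\delta_i^{1/p}\delta_j^{1/p'}\Big(\frac{\sigma_j}{\sigma_i}\Big)^{\gamma}
\frac{R(\zeta_i,\xi_j)}{\zeta_i-\xi_j}\quad(i\ne j),\qquad B_{ii}=0 .
\]

For $\nu\in\mathbb Z$ let $D_\nu=[\tanh\nu,\tanh(\nu+1))$ and $r_\nu=e^{-|\nu|}$.
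On $D_\nu$ we have $\sqrt{1-x^2}\sim r_\nu$. The length of $D_\nu$ is
$\sim r_\nu^2$, and its length in the variable $\theta=\arccos x$ is $\sim r_\nu$.
Let $B^{\nu\nu'}$ be the block of $B$ with $\zeta_i\in D_\nu$,
$\xi_j\in D_{\nu'}$, and write $r=r_\nu$, $r'=r_{\nu'}$. Since $1-|\zeta_i|$ and
$1-|\xi_j|$ are $\gs\eps^2$, only blocks with $r,r'\gs\eps$ occur. Within a
block,
\[
\sigma_i\sim r,\qquad\sigma_j\sim r',\qquad\sum_i\delta_i\ls r^2,\qquad
\sum_j\delta_j\ls r'^2 .
\]

Suppose first that $|\nu-\nu'|\le1$. Then
$\delta_i\sim\delta_j\sim d:=r/n+\eps^3/r$. Put $u_i=\zeta_i/d$, $u_j'=\xi_j/d$
and $N=r/(kd)$, so that $N\le n/k$. Treating even and odd $i$ separately, we may
assume that both families are uniformly separated. Also $|u_i-u_j'|\gs1$ for
$i\ne j$, and $|u_i-u_i'|\ls1$. Up to bounded diagonal factors, the entries for
$i\ne j$ are $R_{ij}/(u_i-u_j')$, where $R_{ij}=R(\zeta_i,\xi_j)$ satisfies
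\[
R_{ij}\ls(1+|u_i-u_j'|/N)^{-2},\qquad|R_{ij}-1|\ls|u_i-u_j'|/N
\]
by \eqref{R}. If $N\le1$, Schur's test gives norm $O(1)$. If $N>1$, cut $\R$ into
intervals of length $N$. The entries with $u_i$, $u_j'$ in distinct non-adjacent
intervals have row and column sums $\ls N^2\sum_{l\ge N}l^{-3}\ls1$. In the
remaining entries we replace $R_{ij}$ by $1$. This changes $O(N)$ entries in each
row and column by $O(1/N)$. What is left is block tridiagonal, and
Lemma~\ref{cauchy}(b) applies to each of its blocks. Thus
\begin{equation}\label{near}
\|B^{\nu\nu'}\|\ls h(n/k),\qquad|\nu-\nu'|\le1 .
\end{equation}

Now let $|\nu-\nu'|\ge2$, and put $\overline r=\max(r,r')$,
$\underline r=\min(r,r')$. The interval between $\zeta_i$ and $\xi_j$ contains a
neighbour of $D_\nu$ and a neighbour of $D_{\nu'}$. Hence
$|\zeta_i-\xi_j|\gs\overline r^{\,2}$ and
$R(\zeta_i,\xi_j)\ls(1+k\overline r)^{-2}$. By H\"older's inequality,
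\begin{equation}\label{far}
\|B^{\nu\nu'}\|\ls
\frac{r^{2/p}\,r'^{\,2/p'}(r'/r)^\gamma}{\overline r^{\,2}(1+k\overline r)^2}
=\frac{(\overline r/\underline r)^a}{(1+k\overline r)^2},
\end{equation}
where $a=\alpha$ if $r\le r'$, and $a=\alpha':=-\gamma-2/p'$ if $r>r'$.

For fixed $a<2$, the right side of \eqref{far} has row and column sums
$\ls E_a(1/(k\eps))$. Indeed, $r_\nu$ runs at most twice through a geometric
progression, so this is clear for $a<0$. For $0\le a<2$, the sum over
$\overline r$ with $\underline r$ fixed is
\[
\ls\sum_{r_\nu\gs\eps}(r_\nu/\eps)^a(1+kr_\nu)^{-2}\ls E_a(1/(k\eps)),
\]
as one sees by splitting at $r_\nu=1/k$. The sum over $\underline r$ with
$\overline r$ fixed is
$\ls E_a(\overline r/\eps)(1+k\overline r)^{-2}\ls E_a(1/(k\eps))$.

Finally, $\alpha'<0$ unless $\gamma=0$ and $p=1$. In that case
$E_{\alpha'}(\kappa_n/k)\ls\log(2+n/k)\ls h(n/k)$. So \eqref{near}, \eqref{far}
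and Schur's test yield $C\ls h(n/k)+E_\alpha(\kappa_n/k)$.

\medskip\noindent\emph{Test functions.}
Lemma~\ref{range} gives $C\gs1$. If $y_1,\dots,y_n\in X$ satisfy
$\sum_jP(\xi_j)y_j=0$ for all $P\in\Pi_k(\R)$, then
$\sum_jy_j/(x-\xi_j)=O(|x|^{-k})$ at infinity. Hence
\begin{equation}\label{test}
f(x)=\Omega(x)\sum_j\frac{y_j}{x-\xi_j}\ \text{ lies in }\PP_{n-k}(X),\qquad
\|f(\xi_j)\|\sim\sigma_j^{-\gamma}\|y_j\|/\delta_j .
\end{equation}

\medskip\noindent\emph{The estimate $C\gs h(n/k)$.}
Since $C\gs1$, we may assume that $n/k$ exceeds a large constant. Choose
$d\sim1/n$ such that every subinterval of $[0,1/2]$ of length $d/4$ contains a
cell, and let $N=\lfloor b/(kd)\rfloor-1\sim n/k$. For $1\le l\le N$ choose a
node $\eta_l\in\{\xi_1,\dots,\xi_n\}$ in $[ld,(l+\frac14)d]$. By
Lemma~\ref{nodal}(a) we can also choose a closed interval
$\Delta_l\subset[(l+\frac12)d,(l+\frac34)d]$ of length $\sim1/n$ on which
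$|\Omega|\sim1$. All these lie in $[0,b/k]$.

Given $y=(y_l)\in\ell_p^N(X)$, put $z_j=\sum_lz_j(\eta_l)y_l$ with the
coefficients of Lemma~\ref{sweep}(a), and
\[
f(x)=\Omega(x)\Big(\sum_{l=1}^N\frac{y_l}{x-\eta_l}
-\sum_j\frac{z_j}{x-\xi_j}\Big).
\]
This is of the form \eqref{test}. By Lemma~\ref{sweep}(a), $\|z\|_1\ls\|y\|_1$
and $\|z\|_\infty\ls\|y\|_1/N$. Hence $\|z\|_p\ls N^{-1/p'}\|y\|_1\le\|y\|_p$ and
\[
[f]_p\ls n^{1/p'}\|y\|_p .
\]
For $x\in[0,b/k]$, the second sum in $f$ has norm
$\ls k\|y\|_1\ls nN^{-1/p}\|y\|_p$. Let $\zeta_i$ now minimize $\|f\|$ on
$\Delta_i$. Then $(\zeta_i-\eta_l)/d\in[i-l+\frac14,i-l+\frac34]$, and so
\[
\frac d{\zeta_i-\eta_l}=\frac1{i-l+\frac12}+O\big((1+|i-l|)^{-2}\big).
\]
Consequently
\begin{align*}
\Big\|\Big(\sum_l\frac{y_l}{i-l+\frac12}\Big)_{i\le N}\Big\|_p
&\ls d\,\|(f(\zeta_i))_{i\le N}\|_p+\|y\|_p\\
&\ls n^{-1/p'}\|f\|_p+\|y\|_p\ls(C+1)\|y\|_p .
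\end{align*}
Thus $h(N)\ls C$, and Lemma~\ref{cauchy}(a) gives $h(n/k)\ls C$.

\medskip\noindent\emph{The estimate $C\gs E_\alpha(\kappa_n/k)$.}
We may assume that $X=\R$, that $\alpha\ge0$, and that $1/(k\eps)$ exceeds a
large constant. Let $\rho_1=b/k^2$ and $A\eps^2\le\rho_0\le\rho_1/A$, where $A$
is a large constant. Put $Y=\{l:\rho_0\le1-\xi_l\le\rho_1\}$, and
$z_j=\sum_{l\in Y}\delta_lz_j(\xi_l)$ with the coefficients of
Lemma~\ref{sweep}(b). Then
\[
f(x)=\Omega(x)\Big(\sum_{l\in Y}\frac{\delta_l}{x-\xi_l}
-\sum_j\frac{z_j}{x-\xi_j}\Big)
\]
is of the form \eqref{test}. As $\sum_Y\delta_l\ls\rho_1$, we have
$|z_j|\ls\rho_1^2\delta_j(1-\xi_j)^{-2}$, and $z_j=0$ unless
$1-|\xi_j|\ge2\rho_1$.

Let $\Phi(s,s')$ be the norm of $u^{-\gamma/2}$ in $L_p(s,s')$. We have
$|f(\xi_l)|\sim(1-\xi_l)^{-\gamma/2}$ for $l\in Y$, and
$|f(\xi_j)|\ls\rho_1^{2-\gamma/2}(1-\xi_j)^{-2}$ where $z_j\ne0$. At the other
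nodes $f$ vanishes. Comparing sums with integrals,
\[
[f]_p\ls\Phi(\rho_0,\rho_1)+\rho_1^{1/p-\gamma/2}\ls\Phi(\rho_0,\rho_1).
\]
For $1-\rho_0/2\le x\le1$, the first sum in $f$ is at least
$c\log(\rho_1/\rho_0)-O(1)$. The second has modulus
$\ls\rho_1^2\int_{\rho_1}^\infty u^{-3}du\ls1$. These constants do not depend on
$A$. Fixing $A$ large, we get $|f|\gs|\Omega|\log(\rho_1/\rho_0)$ on this
interval. By Lemma~\ref{nodal}(a), the $L_p$-norm of $\Omega$ there is
$\gs\Phi(\eps^2,\rho_0)$. Hence
\[
C\gs\frac{\Phi(\eps^2,\rho_0)}{\Phi(\rho_0,\rho_1)}\,\log\frac{\rho_1}{\rho_0}.
\]
If $\alpha>0$, then $\Phi(s,s')\sim s^{-\alpha/2}$ for $s'\ge2s$, and
$\rho_0=\rho_1/A$ gives $C\gs(k\eps)^{-\alpha}$. If $\alpha=0$, then
$\Phi(s,s')=(\log(s'/s))^{1/p}$, and $\rho_0=\eps\sqrt{\rho_1}$ gives
$C\gs\log(1/(k\eps))$. Theorem~1 is proved.\hfill$\Box$

\section{Arbitrary perturbations and convergence of interpolation}

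Write $\langle g\rangle$ for the mean of $g$ over an interval. For $1<p<\infty$,
the weight $V^p$ belongs to Muckenhoupt's class $A_p$ if
$\langle V^p\rangle^{1/p}\langle V^{-p'}\rangle^{1/p'}$ is bounded over all
intervals of $\R$. We use two known results.
\begin{enumerate}
\item[(I)] If $\psi$ is real with compact support and
$\|\psi\|_\infty\le\vartheta<1/2$, then $e^{H\psi}\in A_2$, with a bound
depending only on $\vartheta$. This is the elementary half of the
Helson--Szeg\H o theorem, see [G, chap.~IV and VI]; note that our $H$ lacks the
factor $1/\pi$.
\item[(II)] If $V^p\in A_p$, the Hardy--Littlewood maximal operator is bounded on
$L_p(V^p)$ and on $L_{p'}(V^{-p'})$ [G, chap.~VI]. If moreover $X$ is a
UMD-space, then $H$ is bounded on $L_p(V^p;X)$ [RRT]. The norms are bounded in
terms of $p$, $X$ and the $A_p$-bound.
\end{enumerate}

\noindent\textbf{Proof of Theorem 2.}
$(2)\Rightarrow(1)$. Condition (2) forces $\tau<1/4$ and $1<p<4$. Given a
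$\tau$-perturbation with step function $\chi$, put
\[
\psi=\chi+\tau(\mathbf 1_{(-2,-1)}-\mathbf 1_{(1,2)}),\qquad V_1=e^{H\psi},
\qquad V_2=\big||x|-1\big|^{\tau-1/4},\qquad V=V_1V_2 .
\]
Then $|\psi|\le\tau$ and $H\psi=H\chi+\tau\log|(x^2-4)/(x^2-1)|$. In this way a
part of the endpoint singularity is absorbed into $\psi$ without increasing its
norm. By Lemma~\ref{nodal}(b), $V\sim v_i$ on $M_i$.

By (2) we can choose $r$ and $s$ with
\[
2\tau<\frac1r\le\frac1{p'},\qquad\frac14-\tau<\frac1s,\qquad
\frac1r+\frac1s\le\frac1p .
\]
By (I), $\langle V_1^r\rangle\langle V_1^{-r}\rangle\ls1$. The function $V_2^s$
is the distance from $\{-1,1\}$ raised to a power in $(-1,0)$, so
$\langle V_2^s\rangle\ls\inf V_2^s$ on every interval. H\"older's inequality
gives
\[
\langle V^p\rangle^{1/p}\langle V^{-p'}\rangle^{1/p'}\le
\langle V_1^r\rangle^{1/r}\langle V_2^s\rangle^{1/s}
\langle V_1^{-r}\rangle^{1/r}\sup V_2^{-1}\ls1 .
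\]
So $V^p\in A_p$, uniformly in $n$ and $S$.

Let $f\in\PP_{n-1}(X)$. Then $f(x)=\Omega(x)\sum_jy_j/(x-\xi_j)$ with
$y_j=f(\xi_j)/\Omega'(\xi_j)$. Following [K], we compare this sum with the
Hilbert transform of a step function, here $g=\sum_jy_j\mathbf 1_{M_j}/|M_j|$. By
Lemma~\ref{nodal}(a), $\|gV\|_p\sim[f]_p$. Let $\zeta\in J_i$, and let $x$ lie in
the middle half of $M_i$, where $H\mathbf 1_{M_i}=O(1)$. By Lemma~\ref{nodal}(a)
and \eqref{kernel},
\begin{equation}\label{point}
\begin{split}
\|f(\zeta)\|&\ls v_i\Big(\frac{\|y_i\|}{\delta_i}
+\Big\|\sum_{j\ne i}\frac{y_j}{\zeta-\xi_j}\Big\|\Big)\\
&\ls V(x)\Big(\|g(x)\|+\|Hg(x)\|+\sum_{j\ne i}e_{ij}\|y_j\|\Big).
\end{split}
\end{equation}
The last sum is $\ls\int_{-1}^1(K(x,y)+K(y,x))\|g(y)\|\,dy$, where
$K(x,y)=\delta(x)/(\delta(x)+|x-y|)^2$. The operator with kernel $K$ is dominated
by the maximal operator. By (II) and duality, both it and its transpose are
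bounded on $L_p(V^p)$. In \eqref{point}, take the supremum over $\zeta\in J_i$,
integrate the $p$-th power over the middle half of $M_i$, and sum over $i$. With
Lemma~\ref{range} and (II) we obtain $\|f\|_p\ls\|gV\|_p\ls[f]_p$.

\medskip
$(1)\Rightarrow(2)$. The system $S_n^\tau$ is a $\tau$-perturbation, and
$\kappa_n\to\infty$. By Theorem~1(a) with $k=1$, $h_p(n;X)$ is bounded and
$\frac12+2\tau-\frac2p<0$. So $X$ is a UMD-space, $p>1$ and $1/p>1/4+\tau$.

For the remaining inequality we push the zeros towards $0$, in analogy with the
example of [MS]: let $\tau_j=\tau\sgn x_j$. Put $y_j=\delta_jv_j^{-p'}$ if
$|\xi_j|\le1/4$ and $y_j=0$ otherwise. Let $\Sigma=\sum_jy_j$ and
$f(x)=\Omega(x)\sum_jy_j/(x-\xi_j)$, so $f\in\PP_{n-1}(\R)$. By
Lemma~\ref{nodal},
\[
[f]_p\sim\Sigma^{1/p},\qquad\|f\|_{L_p(1/2,\,3/4)}\gs\Sigma,\qquad
\Sigma\sim\int_0^{1/4}(x+1/n)^{-2\tau p'}dx .
\]
By (1), $\Sigma$ is bounded in $n$. Hence $2\tau p'<1$, that is,
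$1/p<1-2\tau$.\hfill$\Box$

\bigskip
\noindent\textbf{Proof of Theorem 3.}
Let $\|g\|_*=\sup_I\|g(t)\|W(t)(1+|t|)^a$. Since $ap>1$, we have
$\|gW\|_p\ls\|g\|_*$. We claim that also $\sum_j\mu_j(1+|s_j|)^{-ap}\ls1$. For
$|s_j|\le a_n/2$, the weights and the gaps are $\sim a_n/n\ls1$, so these terms
are dominated by $\int_\R(1+|t|)^{-ap}dt$. The others contribute
$\ls a_n(1+a_n)^{-ap}\le1$. Hence Theorem~1(a) or Theorem~2 gives
$\|(L_ng)W\|_p\ls\|g\|_*$. For every polynomial $P$ and $n>\deg P$ it follows
that
\[
\|(g-L_ng)W\|_p\le\|(g-P)W\|_p+\|(L_n(g-P))W\|_p\ls\|g-P\|_* .
\]
It remains to make the right side small. By the decay hypothesis, $g$ is a
$\|\cdot\|_*$-limit of finite sums $\sum\phi_iy_i$, with $y_i\in X$ and $\phi_i$
continuous of compact support in $I$. If $I$ is bounded, each $\phi_i$ is a
$\|\cdot\|_*$-limit of polynomials by Weierstrass' theorem. If $I=\R$, then
$\inf T>1$ implies $W(t)(1+|t|)^a\ls e^{-|t|}$, and we use the classical density
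of the polynomials for the weight $e^{-|t|}$, see [L3, section~1].\hfill$\Box$

\begin{thebibliography}{LMN}

\bibitem[DJK]{DJK} S.B. Damelin, H.S. Jung, K.H. Kwon; Converse
Marcinkiewicz--Zygmund inequalities on the real line with application to mean
convergence of Lagrange interpolation, Analysis 22 (2002).

\bibitem[DL]{DL} S.B. Damelin, D.S. Lubinsky; Necessary and sufficient conditions
for mean convergence of Lagrange interpolation for Erd\H os weights II,
Canad. J. Math. 48 (1996).

\bibitem[G]{G} J.B. Garnett; Bounded analytic functions, Academic Press, 1981.

\bibitem[K]{K} H. K\"onig; Vector-valued Lagrange interpolation and mean
convergence of Hermite series, arXiv preprint, August 1992.

\bibitem[KL]{KL} D.G. Kubayi, D.S. Lubinsky; Quadrature sums and Lagrange
interpolation for general exponential weights, J. Comput. Appl. Math. 151 (2003),
383--414.

\bibitem[LL]{LL} E. Levin, D.S. Lubinsky; Orthogonal polynomials for exponential
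weights, Springer, 2001.

\bibitem[L1]{L1} D.S. Lubinsky; On converse Marcinkiewicz--Zygmund inequalities
in $L_p$, $p>1$, Constr. Approx. 15 (1999).

\bibitem[L2]{L2} D.S. Lubinsky; On Marcinkiewicz--Zygmund inequalities at Hermite
zeros and their Airy function cousins, in: Approximation Theory XVI, Springer,
2021.

\bibitem[L3]{L3} D.S. Lubinsky; A survey of weighted polynomial approximation
with exponential weights, Surv. Approx. Theory 3 (2007); arXiv:math/0701099.

\bibitem[LMa]{LMa} D.S. Lubinsky, G. Mastroianni; Mean convergence of extended
Lagrange interpolation with Freud weights, Acta Math. Hungar. 84 (1999).

\bibitem[LMN]{LMN} D.S. Lubinsky, A. M\'at\'e, P. Nevai; Quadrature sums
involving $p$th powers of polynomials, SIAM J. Math. Anal. 18 (1987).

\bibitem[LM]{LM} D.S. Lubinsky, D.M. Matjila; Full quadrature sums for $p$th
powers of polynomials with Freud weights, J. Comput. Appl. Math. 60 (1995).

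\bibitem[LS]{LS} Yu.I. Lyubarskii, K. Seip; Complete interpolating sequences for
Paley--Wiener spaces and Muckenhoupt's $(A_p)$ condition, Rev. Mat.
Iberoamericana 13 (1997).

\bibitem[MS]{MS} J. Marzo, K. Seip; The Kadets 1/4 theorem for polynomials,
Math. Scand. 104 (2009); arXiv:0712.3478.

\bibitem[MN]{MN} G. Mastroianni, I. Notarangelo; A Lagrange-type projector on the
real line, Math. Comp. 79 (2010), 327--352.

\bibitem[RRT]{RRT} J.L. Rubio de Francia, F.J. Ruiz, J.L. Torrea;
Calder\'on--Zygmund theory for operator-valued kernels, Adv. Math. 62 (1986).

\bibitem[Sz]{Sz} J. Szabados; Weighted Lagrange and Hermite--Fej\'er
interpolation on the real line, J. Inequal. Appl. 1 (1997), 99--123.

\bibitem[Z]{Z} A. Zygmund; Trigonometric series, Cambridge Univ. Press, 1968.

\end{thebibliography}
\end{document}
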